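\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fn}{F_n}
\newcommand{\bd}{\partial F_n}
\newcommand{\kn}{K_n}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\out}{{\rm Out}(F_n)}
\newcommand{\mcg}{MCG^\pm}
\newcommand{\cl}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem*{lemma*}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title[The mapping class spectral sequence for $\out$]{A short construction of the mapping class spectral sequence for $\out$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
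Horak constructed a spectral sequence that computes the homology of $\out$ from that of mapping class groups and related stabilizers. The main step is to show that nonempty intersections of ribbon graph complexes in the spine of Outer space are contractible. We prove this by one induction, based on the fact that two crossing intervals of a circle meet in an interval. The proof uses neither Whitehead automorphisms nor the theorems of Culler and Vogtmann. The contractibility of the spine comes out as a special case.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a punctured orientable surface with fundamental group $\fn$, where $n\geq 2$. Its extended mapping class group $\mcg(\Sigma)$, the group of isotopy classes of all its homeomorphisms, embeds in $\out$. In~\cite{horak}, Horak showed how these subgroups fit together homologically. The graphs that can be drawn in a given marked surface span a subcomplex of the spine $\kn$ of Outer space. These subcomplexes cover $\kn$, and $\out$ acts on the nerve $\NN_n$ of the cover. We give a new proof of his result about this action.

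\begin{theorem*}[Horak]
The complex $\NN_n$ is contractible and the action is cocompact. Every $\out$-module $M$ has a spectral sequence
\[
E^1_{pq}=\bigoplus_{\sigma\in\Delta_p}H_q(G_\sigma;M_\sigma)\Rightarrow H_{p+q}(\out;M),
\]
where $\Delta_p$ represents the orbits of $p$-simplices of $\NN_n$ and $G_\sigma$ is the stabilizer of $\sigma$. The elements of $\Delta_0$ correspond to the homeomorphism types of punctured orientable surfaces $\Sigma$ with fundamental group $\fn$, and their stabilizers are the groups $\mcg(\Sigma)$. For $p>0$, the group $G_\sigma$ is a generalized stabilizer $\A_{U_\sigma,H_\sigma}$ in the sense of McCool.
\end{theorem*}

The difficulty lies in proving that the nonempty intersections of the cover are contractible. The only earlier proof we know is Horak's. He identifies the roses in an intersection as the minima of a length function, using Whitehead automorphisms, peak reduction, star graphs and the Dehn--Nielsen--Baer theorem. He then retracts the union $K_W$ of the stars of these roses onto the intersection. Finally he quotes the contractibility of $K_W$, which is the main technical theorem of Culler and Vogtmann~\cite{cv}.

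We replace all of this by a direct contraction. A marked graph is recorded by the subsets of $\bd$ cut off by the edges of its universal cover. We move graphs toward a base graph by repeatedly replacing one such set $A$ with $A\cap B$ and $A\cap B^c$, where $B$ comes from the base graph. A marked surface places $\bd$ on a circle, and the sets coming from graphs drawn in the surface are intervals. The replacement turns intervals into intervals. Since it makes no reference to a surface, it stays in any number of ribbon graph complexes at once.

The ingredients have known sources. The replacement is a combinatorial form of Hatcher's surgery on arcs and spheres~\cite{hatcherarcs,hatcherspheres}. Hilion and Horbez~\cite[Section 8.2]{hh} observed that sphere surgery preserves the arc complex of a surface. Choosing an outermost surgery for a whole finite family is as in Hensel, Osajda and Przytycki~\cite{hop}. Adding a corner of two crossing partitions and then deleting one of the two is a device of~\cite{cv}, used there inside the star of one rose; see also~\cite{reprise}. Splittings and spheres are described by partitions of $\bd$ in~\cite{gp} and~\cite[Section 1.4]{hm}, and counting the crossings of corners is standard in the theory of cuts of graphs~\cite{kron}. What we add is the application to intersections, in a form that needs no normal position for arcs or spheres.

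Sections 2 and 3 describe marked graphs and ribbon graphs in terms of $\bd$, and Section 4 defines the nerve. Section 5 contains the contraction. Sections 6 and 7 identify the stabilizers and deduce the theorem. The short arguments of Sections 4, 6 and 7 are essentially Horak's. Beyond basic topology and hyperbolic geometry we quote four standard results, each also used in~\cite{horak}: the nerve lemma, the homotopy property of poset maps, the Dehn--Nielsen--Baer theorem (for stabilizers only), and the equivariant homology spectral sequence.

\section{Outer space}

Fix $n\geq2$ and a rose $R_0$ with $\pi_1(R_0)=\fn$. A {\em marked graph} is a finite connected graph $\Gamma$, with all valences at least $3$, together with a homotopy equivalence $R_0\to\Gamma$. Two marked graphs are identified if some isomorphism between them respects the markings up to free homotopy. Write $\Gamma'\leq\Gamma$ if $\Gamma'$ is obtained from $\Gamma$ by collapsing a forest. The {\em spine} $\kn$ is the geometric realization of this poset. An element $\psi\in\out$ acts on the left by precomposing markings with a map $R_0\to R_0$ that represents $\psi^{-1}$.

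A marked graph $\Gamma$ amounts to its universal cover $T$, a tree with a free $\fn$-action, taken up to equivariant isomorphism. Orbit maps canonically identify the space of ends of $T$ with the Cantor set $\bd$.

\begin{definition}
A {\em cut} is a nonempty proper subset $C\subset\bd$ that is open and closed. Its complement is $C^c$, and its {\em class} is $\cl{C}=\{gC,\,gC^c : g\in\fn\}$. Two cuts $A$ and $B$ {\em cross} if each of $A,A^c$ meets each of $B,B^c$.
\end{definition}

For a directed edge $e$ of $T$, let $[e]$ be the set of ends of reduced rays that begin with $e$. This is a cut, and the reversed edge $\bar e$ has $[\bar e]=[e]^c$. We call these the {\em cuts of $\Gamma$} and denote the set of them by $\C(\Gamma)$. No two of them cross. Because all valences are at least $3$, distinct directed edges have distinct cuts, and
\begin{equation}\label{E:paths}
[e']\subseteq[e]\iff\text{some reduced edge path begins with $e$ and ends with $e'$.}
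\end{equation}
In particular, $\C(\Gamma)$ consists of one class for each edge of $\Gamma$. The cuts of the edges leaving a vertex $v$ of $T$ are the {\em branches} at $v$. They partition $\bd$ and correspond to the half edges at the image of $v$ in $\Gamma$.

\begin{lemma}\label{L:order}
A marked graph is determined by its cuts, and $\Gamma'\leq\Gamma$ if and only if $\C(\Gamma')\subseteq\C(\Gamma)$.
\end{lemma}

\begin{proof}
By~\eqref{E:paths}, $ee'$ is a reduced path exactly when $[e']$ is maximal among the cuts of $\Gamma$ properly contained in $[e]$. So $\C(\Gamma)$ determines $T$ with its action. Collapsing a forest deletes the classes of its edges and leaves the other cuts unchanged. Conversely, suppose $\C(\Gamma')\subseteq\C(\Gamma)$. The edges of $\Gamma$ whose classes are missing from $\C(\Gamma')$ form a forest, since a circuit of them would lift to a line whose two ends are separated by no cut of $\Gamma'$. Collapsing this forest gives a graph with the same cuts as $\Gamma'$, which is therefore $\Gamma'$.
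\end{proof}

Suppose that a cut $C$ is a union of branches at $v$. We define a marked graph $\Gamma+C$ with
\[
\C(\Gamma+C)=\C(\Gamma)\cup\cl{C}.
\]
If $C$ or $C^c$ is a single branch, put $\Gamma+C=\Gamma$. Otherwise split the image of $v$ into two vertices joined by a new edge, attaching the half edges that make up $C$ to one vertex and the remaining half edges to the other.

\begin{lemma}\label{L:finite}
A cut $C$ crosses only finitely many cuts of $\Gamma$. If it crosses none, then it is a union of branches at some vertex, so $\Gamma+C$ is defined.
\end{lemma}

\begin{proof}
Call $e$ {\em mixed} if $[e]$ meets both $C$ and $C^c$. Then $[e]$ crosses $C$ exactly when $e$ and $\bar e$ are both mixed. Fix a vertex $x$ of $T$. Being compact and open, $C$ and $C^c$ are finite unions of sets $[e]$ with $e$ pointing away from $x$. Hence only finitely many edges pointing away from $x$ are mixed, which proves the first claim. If $C$ crosses no cut of $\Gamma$, walk from $x$ along mixed edges for as long as possible. The walk never backtracks, so it stops. At its last vertex, every branch lies in $C$ or in $C^c$.
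\end{proof}

\section{Ribbon graphs}

A {\em marked surface} is a surface $\Sigma$, obtained from a closed connected orientable surface by removing finitely many points, together with a homotopy equivalence $R_0\to\Sigma$. Two marked surfaces are identified if some homeomorphism between them, possibly reversing orientation, respects the markings up to free homotopy. The group $\out$ acts on marked surfaces as it does on marked graphs.

A {\em ribbon structure} $\OO$ on a marked graph $\Gamma$ is a cyclic order on the half edges at each vertex. Thickening the vertices to disks and the edges to bands, attached in these orders, gives a compact oriented surface. Its interior is a marked surface $\Sigma$, and we say that $\OO$ {\em draws $\Gamma$ in $\Sigma$}.

\begin{definition}
The {\em ribbon graph complex} $\RR_\Sigma$ is the full subcomplex of $\kn$ on the marked graphs that can be drawn in $\Sigma$.
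\end{definition}

Every punctured surface is a thickened rose, so $\RR_\Sigma$ contains a rose. Two disks joined by a band form a disk. Hence collapsing an edge that is not a loop keeps a graph in $\RR_\Sigma$. So does the reverse operation, which splits off a set of consecutive half edges at a vertex.

For each marked surface $\Sigma$, fix a complete hyperbolic metric in which every end is a funnel, and use the marking to write $\Sigma=\HH/\fn$. The action is convex cocompact, so orbit maps extend to an embedding of $\bd$ in the circle $S^1=\partial\HH$. If $\Gamma$ is drawn in $\Sigma$, its universal cover $T$ embeds equivariantly in $\HH$. Since $T$ stays a bounded distance from an orbit, each ray of $T$ converges to the point of $\bd\subset S^1$ that it represents.

\begin{definition}
A cut $C$ is a {\em $\Sigma$-interval} if no two points of $C$ separate two points of $C^c$ in $S^1$. This condition is symmetric in $C$ and $C^c$.
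\end{definition}

\begin{lemma}\label{L:intervals}
Suppose that $\OO$ draws $\Gamma$ in $\Sigma$.
\begin{enumerate}
\item If two $\Sigma$-intervals $A$ and $B$ cross, then $A\cap B$ is a $\Sigma$-interval.
\item Every cut of $\Gamma$ is a $\Sigma$-interval.
\item If a cut $C$ is a union of branches at a vertex $v$, the following are equivalent: $C$ is a $\Sigma$-interval; the half edges that make up $C$ are consecutive in $\OO$; the graph $\Gamma+C$ lies in $\RR_\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Removing a point $z\in A^c\cap B^c$ from the circle orders $\bd-\{z\}$ linearly. A cut that misses $z$ is a $\Sigma$-interval exactly when it is convex in this order, and an intersection of convex sets is convex.

(2) The line of $T$ joining two points of $[e]$ is disjoint from the line joining two points of $[e]^c$. The endpoints of disjoint arcs in a closed disk do not separate each other on the boundary.

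(3) Choose a ray from $v$ through each half edge at $v$. These are arcs from $v$ to $S^1$ that meet only at $v$, so their endpoints occur in the cyclic order of the half edges, up to reversal. Thus the first condition implies the second. We noted above that the second implies the third. The third implies the first by (2).
\end{proof}

\section{The ribbon cover of $\kn$}

\begin{lemma}\label{L:cover}
The complexes $\RR_\Sigma$ cover $\kn$, and distinct marked surfaces have distinct complexes.
\end{lemma}

\begin{proof}
Given a simplex of $\kn$, put any ribbon structure on its largest graph. The other graphs of the simplex are collapses of this one, so they can be drawn in the same surface. If $\RR_\Sigma=\RR_{\Sigma'}$, choose ribbon structures that draw one marked rose in $\Sigma$ and in $\Sigma'$. By Lemma~\ref{L:intervals}(3), the two cyclic orders have the same consecutive pairs. They are therefore equal or opposite, and $\Sigma=\Sigma'$.
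\end{proof}

For a finite set $\sigma$ of marked surfaces, put
\[
\RR_\sigma=\bigcap_{\Sigma\in\sigma}\RR_\Sigma,\qquad\text{with }\RR_\emptyset=\kn.
\]
The nerve $\NN_n$ has the marked surfaces as vertices, and a nonempty $\sigma$ spans a simplex when $\RR_\sigma\neq\emptyset$. Since $\psi\RR_\Sigma=\RR_{\psi\Sigma}$, the group $\out$ acts simplicially on $\NN_n$.

\begin{proposition}\label{P:orbits}
There are finitely many orbits of simplices in $\NN_n$. Two vertices lie in the same orbit exactly when their surfaces are homeomorphic.
\end{proposition}

\begin{proof}
Any two markings of a given graph or surface differ by an element of $\out$. This proves the second claim, and shows that there are finitely many orbits of marked graphs. Each marked graph has finitely many ribbon structures, so it lies in $\RR_\sigma$ for only finitely many $\sigma$.
\end{proof}

\section{Contractibility of $\NN_n$}

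We use two standard facts. The geometric realization of a poset $Q$ is written $|Q|$.

\begin{lemma*}[Nerve Lemma {\cite[Theorem 10.6]{bjorner}}]
Suppose that a simplicial complex is the union of a family of subcomplexes whose nonempty finite intersections are all contractible. Then it is homotopy equivalent to the nerve of the family.
\end{lemma*}

\begin{lemma*}[Poset Lemma {\cite[1.3]{quillen}}]
Order preserving maps $f,f':Q\to P$ with $f(x)\leq f'(x)$ for all $x$ induce homotopic maps $|Q|\to|P|$.
\end{lemma*}

\begin{proposition}\label{P:intersections}
For every finite set $\sigma$ of marked surfaces, including the empty set, $\RR_\sigma$ is empty or contractible.
\end{proposition}

\begin{proof}
Call a cut {\em admissible} if it is a $\Sigma$-interval for every $\Sigma\in\sigma$. By Lemma~\ref{L:intervals}, the cuts of a graph $\Gamma\in\RR_\sigma$ are admissible, and $\Gamma+C\in\RR_\sigma$ whenever $C$ is admissible and $\Gamma+C$ is defined.

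Fix a vertex $\Gamma_0$ of $\RR_\sigma$, and let $c(A)$ be the number of cuts of $\Gamma_0$ that cross the cut $A$. This is finite by Lemma~\ref{L:finite} and depends only on $\cl{A}$. For a finite set $Q$ of vertices of $\RR_\sigma$, the set $\C(Q)=\bigcup_{\Gamma\in Q}\C(\Gamma)$ consists of finitely many classes. Put
\[
w(Q)=\sum_{\cl{A}\subseteq\C(Q)}3^{c(A)}.
\]
We show by induction on $w(Q)$ that the inclusion $|Q|\to\RR_\sigma$ is null-homotopic. This suffices, because every map of a sphere into $\RR_\sigma$ has its image in some $|Q|$.

Suppose first that no cut of $\Gamma_0$ crosses a member of $\C(Q)$. Let $B_1,\ldots,B_k$ represent the classes in $\C(\Gamma_0)$, and let $\Gamma\in Q$. No $B_i$ crosses a cut of $\Gamma$ or of $\Gamma_0$, so Lemma~\ref{L:finite} lets us form $f(\Gamma)=\Gamma+B_1+\cdots+B_k$. This graph lies in $\RR_\sigma$, and its set of cuts is $\C(\Gamma)\cup\C(\Gamma_0)$. By Lemma~\ref{L:order}, $f$ preserves order and $\Gamma\leq f(\Gamma)\geq\Gamma_0$. By the Poset Lemma, the inclusion is homotopic to a constant map.

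Otherwise, choose $B\in\C(\Gamma_0)$ that crosses some member of $\C(Q)$. By Lemma~\ref{L:finite} it crosses only finitely many. Among these let $A$ be minimal under inclusion, and put
\[
A_1=A\cap B,\qquad A_2=A\cap B^c.
\]
Both are admissible cuts, by Lemma~\ref{L:intervals}(1). We will trade $A$ for $A_1$ and $A_2$.

\smallskip
{\em Step 1: $c(A_i)<c(A)$ for $i=1,2$.}
By symmetry we may take $i=1$. Let $C\in\C(\Gamma_0)$ cross $A_1$. Since $C$ does not cross $B$, we may assume, after passing to $C^c$ if necessary, that $C$ lies in $B$ or in $B^c$. It meets $A_1$, so $C\subseteq B$. Then $C\cap A=C\cap A_1$ and $C\cap A^c=C\cap A_1^c$ are nonempty, and $C^c\supseteq B^c$ meets both $A$ and $A^c$. So $C$ crosses $A$. The inequality is strict because $B$ crosses $A$ but not $A_1$.

\smallskip
{\em Step 2: the trade in one graph.}
Suppose that $A=[e]$ is a cut of $\Gamma\in Q$. One branch at the terminal vertex of $e$ is $A^c$, and every other branch $D$ there is properly contained in $A$. By minimality, $D$ does not cross $B$. But $D^c\supseteq A^c$ meets both $B$ and $B^c$, so $D$ lies in $A_1$ or in $A_2$. We can therefore split off the branches in $A_1$, and then those in $A_2$, to form
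\[
f(\Gamma)=\Gamma+A_1+A_2\in\RR_\sigma.
\]
The terminal vertex of $e$ now has exactly three branches, $A^c$, $A_1$ and $A_2$. By Step 1, only the first belongs to $\cl{A}$. So the image of $e$ in $f(\Gamma)$ is not a loop. Collapsing it gives a graph $h(\Gamma)\in\RR_\sigma$ with
\[
\C(h(\Gamma))=\bigl(\C(\Gamma)-\cl{A}\bigr)\cup\cl{A_1}\cup\cl{A_2}.
\]

\smallskip
{\em Step 3: the homotopy.}
For those $\Gamma\in Q$ that do not have $A$ as a cut, put $f(\Gamma)=h(\Gamma)=\Gamma$. We check with Lemma~\ref{L:order} that $f$ and $h$ preserve a relation $\Gamma\leq\Gamma'$ in $Q$. This is clear if $A$ is a cut of both graphs or of neither. In the remaining case $A$ is a cut of $\Gamma'$ only, and
\[
\C(\Gamma)\subseteq\C(\Gamma')-\cl{A}\subseteq\C(h(\Gamma'))\subseteq\C(f(\Gamma')).
\]
Since $\Gamma\leq f(\Gamma)\geq h(\Gamma)$ for all $\Gamma\in Q$, the Poset Lemma shows that the inclusion of $|Q|$ is homotopic to a map that factors through $|h(Q)|$. By Step 1,
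\[
w(h(Q))\leq w(Q)-3^{c(A)}+2\cdot3^{c(A)-1}<w(Q).
\]
By induction the inclusion of $|h(Q)|$ is null-homotopic, and hence so is that of $|Q|$.
\end{proof}

\begin{theorem}\label{T:contractible}
The nerve $\NN_n$ is contractible.
\end{theorem}

\begin{proof}
Lemma~\ref{L:cover}, Proposition~\ref{P:intersections} and the Nerve Lemma give $\NN_n\simeq\kn$. The case $\sigma=\emptyset$ of Proposition~\ref{P:intersections} says that $\kn$ is contractible.
\end{proof}

\section{Simplex stabilizers}

Choose an orientation of each marked surface $\Sigma$. Let $W_\Sigma$ be the set of conjugacy classes in $\fn$ of the positively oriented simple loops around the punctures. Since $n\geq2$, the set $W_\Sigma\cup W_\Sigma^{-1}$ has exactly two elements for each puncture. We need the Dehn--Nielsen--Baer theorem for punctured surfaces.

\begin{theorem*}[{\cite[Theorem 5.15.3]{zvc}, \cite[Theorem 8.8]{fm}}]
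The homomorphism $\mcg(\Sigma)\to\out$ given by the marking is injective, and its image is the stabilizer of the set $W_\Sigma\cup W_\Sigma^{-1}$.
\end{theorem*}

\begin{lemma}\label{L:boundary}
Let $\Sigma$ and $\Sigma'$ be marked surfaces and let $\psi\in\out$. Then $\psi\Sigma=\Sigma'$ if and only if $\psi W_\Sigma$ equals $W_{\Sigma'}$ or $W_{\Sigma'}^{-1}$. The stabilizer of the vertex $\Sigma$ is $\mcg(\Sigma)$.
\end{lemma}

\begin{proof}
By definition, an element of $\out$ fixes $\Sigma$ exactly when it is induced by a homeomorphism of $\Sigma$. With the injectivity above, this proves the last claim.

If $\psi\Sigma=\Sigma'$, then $\psi W_\Sigma=W_{\Sigma'}^{\pm1}$, because a homeomorphism matches the punctures and either preserves or reverses orientation. Conversely, suppose $\psi W_\Sigma=W_{\Sigma'}^{\pm1}$. The two surfaces then have the same number of punctures and the same Euler characteristic, so they are homeomorphic. Thus $\Sigma'=\theta\Sigma$ for some $\theta\in\out$. Now $\theta^{-1}\psi$ preserves $W_\Sigma\cup W_\Sigma^{-1}$, so it is induced by a homeomorphism and fixes $\Sigma$. Hence $\psi\Sigma=\theta\Sigma=\Sigma'$.
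\end{proof}

The group $\Omega_m$ of signed permutations acts on $m$-tuples of conjugacy classes of $\fn$ by permuting and inverting entries. For such a tuple $U$ and a subgroup $H\leq\Omega_m$, the {\em generalized stabilizer} of McCool~\cite{mccool}, taken in $\out$, is
\[
\A_{U,H}=\{\psi\in\out : \psi U\in HU\}.
\]

\begin{definition}
Let $\sigma=\{\Sigma_0,\ldots,\Sigma_p\}$ be a simplex of $\NN_n$. List the elements of $W_{\Sigma_i}$ as a tuple $U_i$, and concatenate these {\em blocks} into an $m$-tuple $U_\sigma=(U_0,\ldots,U_p)$. Let $H_\sigma\leq\Omega_m$ be generated by the permutations that carry every block of positions onto a block, and by the operations that invert all entries of one block.
\end{definition}

\begin{proposition}\label{P:stabilizers}
The setwise stabilizer $G_\sigma$ of $\sigma$ equals $\A_{U_\sigma,H_\sigma}$.
\end{proposition}

\begin{proof}
We have $\psi U_\sigma\in H_\sigma U_\sigma$ exactly when there is a permutation $\lambda$ of $\{0,\ldots,p\}$ such that each $\psi U_i$ is a reordering of $U_{\lambda(i)}$ or of $U_{\lambda(i)}^{-1}$. By Lemma~\ref{L:boundary}, this says that $\psi\Sigma_i=\Sigma_{\lambda(i)}$ for all $i$.
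\end{proof}

\section{Equivariant homology of the action of $\out$ on $\NN_n$}

Let a group $G$ act simplicially on a contractible complex, let $\Delta_p$ represent the orbits of $p$-simplices, and let $M$ be a $G$-module. Write $M_\sigma=\Z_\sigma\otimes M$, where $G_\sigma$ acts on $\Z_\sigma=\Z$ by the sign of the permutation it induces on the vertices of $\sigma$. By~\cite[Chapter VII.7]{brown}, there is a spectral sequence with $E^1_{pq}=\bigoplus_{\sigma\in\Delta_p}H_q(G_\sigma;M_\sigma)$ that converges to $H_{p+q}(G;M)$. Applying it to $\NN_n$ completes the proof of the theorem in the introduction.

\begin{theorem}
For every $\out$-module $M$, the action on $\NN_n$ gives a spectral sequence
\[
E^1_{pq}=\bigoplus_{\sigma\in\Delta_p}H_q(G_\sigma;M_\sigma)\Rightarrow H_{p+q}(\out;M),
\]
in which $\bigcup_p\Delta_p$ is finite. The set $\Delta_0$ has one element for each homeomorphism type of punctured orientable surface $\Sigma$ with fundamental group $\fn$, and its stabilizer is $\mcg(\Sigma)$. For $p>0$ and $\sigma\in\Delta_p$, we have $G_\sigma=\A_{U_\sigma,H_\sigma}$.
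\end{theorem}

\begin{proof}
The spectral sequence exists by Theorem~\ref{T:contractible}. Proposition~\ref{P:orbits} describes the orbits, and Lemma~\ref{L:boundary} and Proposition~\ref{P:stabilizers} describe the stabilizers.
\end{proof}

The complex and the action are those of~\cite{horak}, with the action written on the left. So this is the same spectral sequence, including its differentials.

\end{document}
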